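\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathsf D}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title{The Large Davenport Constant and the Commutator Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence over a finite group $G$ is product-one if some ordering of its terms multiplies to the identity. Let $\dd(G)$ be the greatest length of a sequence without nontrivial product-one subsequences, and let $\DD(G)$ be the greatest length of a product-one sequence that does not split into two nontrivial product-one sequences. Grynkiewicz proved that $\DD(G)\leq \dd(G)+2|G'|-1$, where $G'$ is the commutator subgroup. We show that
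$$\DD(G)\leq \dd(G)+|G'|$$
unless $G'$ is cyclic of order at least $3$ and some subgroup $H\leq G$ with $H'=G'$ induces on $G'$ exactly the identity and the inversion. In particular, the bound holds for all groups of odd order, all groups with non-cyclic commutator subgroup, and all groups with trivial center. The coefficient of $|G'|$ is optimal. The exception cannot be removed, even asymptotically: we construct $2$-groups with $|G'|$ arbitrarily large and $\DD(G)\geq \dd(G)+(\frac32-o(1))|G'|$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A sequence over $G$ is a finite multiset of elements of $G$. It is \emph{product-one} if some ordering of its terms has product $1$, and \emph{product-one free} if none of its nontrivial subsequences is product-one. An \emph{atom} is a nontrivial product-one sequence that does not split into two such sequences. The greatest length of a product-one free sequence is the \emph{small Davenport constant} $\dd(G)$, and the greatest length of an atom is the \emph{large Davenport constant} $\DD(G)$. One always has $\DD(G)\geq\dd(G)+1$, and the two sides agree for abelian groups.

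For non-abelian groups, it is natural to measure the gap by the commutator subgroup $G'$. Geroldinger and Grynkiewicz \cite{GG} showed that $\DD(G)=\dd(G)+|G'|$ when $G$ has a cyclic subgroup of index $2$. Grynkiewicz \cite[Theorem 3.1]{Gr} then proved that every finite group satisfies
\begin{equation}\label{old}
\DD(G)\leq \dd(G)+2|G'|-1,
\end{equation}
strictly so if $G$ is non-abelian. He also refined this when $|G'|$ is prime \cite[Corollary 3.4]{Gr}. Later work has given sharp general bounds for $\dd(G)$ \cite{QLT} and the values of both constants for all non-abelian groups of order at most $42$ \cite{CDS,ACDS}; see \cite{CDG} and \cite[Section 9]{ACDS} for surveys. As far as we know, \eqref{old} has remained the best general comparison of the two constants.

We show that the factor $2$ in \eqref{old} can be dropped outside one narrow class. Call a group $H$ of \emph{dihedral type} if $H'$ is cyclic of order at least $3$ and the automorphisms of $H'$ induced by conjugation in $H$ are exactly the identity and the inversion. Our main result, Theorem \ref{thm-main}, gives
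\begin{equation}\label{new}
\DD(G)\leq \dd(G)+|G'|
\end{equation}
unless $G$ has a subgroup $H$ of dihedral type with $H'=G'$. Equality holds for abelian groups and for the non-abelian groups of order $8$. For the non-abelian group of order $3q$, with $q\equiv1\pmod 3$ prime, we have $\DD(G)=2q=\dd(G)+|G'|-1$ by \cite[Section 5]{Gr}. Hence the coefficient of $|G'|$ in \eqref{new} is optimal, even for groups of odd order.

Some exception is necessary. The computations of \cite{CDS,ACDS}, tabulated in \cite{Oh}, give $\DD(G)=\dd(G)+|G'|+1$ for the groups with GAP identifiers $(24,8)$, $(32,11)$ and $(40,8)$, all of dihedral type. We prove in Theorem \ref{thm-example} that \eqref{new} can fail by almost $\frac12|G'|$. Thus the least $\gamma$ such that $\DD(G)\leq\dd(G)+\gamma|G'|$ for \emph{all} finite groups lies between $\frac32$ and $2$. We do not determine $\gamma$, but our results show that it depends only on the groups of dihedral type.

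Section \ref{sec-prelim} fixes notation and describes the conjugation invariant sets that are almost invariant under a translation. Section \ref{sec-states} recasts the procedure by which Grynkiewicz proved \eqref{old}. It enlarges a set of products using one or two terms at a time, and the steps that use two terms to gain one product account for the factor $2$. Section \ref{sec-defect} shows that, outside dihedral type, these steps cause a net loss of at most one. Section \ref{sec-main} removes this last unit and proves \eqref{new}. The examples are constructed in Section \ref{sec-example}.

\section{Notation and Preliminaries}\label{sec-prelim}

All groups are finite. We write $x^g=g^{-1}xg$ and $[g,h]=(hg)^{-1}gh$. The center of $G$ is $\ZZ(G)$, and $x^G$ is the conjugacy class of $x$. Our notation for sequences follows \cite{GG,Gr}. Thus $|S|$ is the length of $S$, $S\bdot T$ is a concatenation, $T\mid S$ means that $T$ is a subsequence of $S$, and $S\bdot T^{[-1]}$ is what remains after deleting it. Equal terms are regarded as distinguishable. We let $\la S\ra$ be the subgroup generated by the terms of $S$, and $\pi(S)$ the set of products of all orderings of $S$. This set lies in one coset of $\la S\ra'$. A \emph{pair} is a subsequence $g\bdot h$ of length two; its commutator $[g,h]$ is defined up to inversion. The commutators of the pairs of $S$ generate $\la S\ra'$ as a normal subgroup of $\la S\ra$.

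A product-one free sequence over a subgroup $K$ stays product-one free when a term outside $K$ is appended. Hence
\begin{equation}\label{drop}
\dd(K)<\dd(H)\quad\text{for every proper subgroup } K<H.
\end{equation}

For $B\subseteq G$ and $c\in G$, put
$$\lambda_B(c)=|Bc\setminus B|=|B|-|B\cap Bc^{-1}|.$$
This number is unchanged if $c$ is inverted, or conjugated by an element normalizing $B$. We call $B$ \emph{$K$-periodic} if $BK=B$. A coset is \emph{full} if it lies in $B$, \emph{empty} if it misses $B$, and \emph{partial} otherwise. We will often use that $|X\cup Xc|>|X|$ when $X$ is a nonempty proper subset of a left coset of $\la c\ra$.

The following results are needed only in Section \ref{sec-example}.

\begin{theorem}\label{thm-quoted}\
\begin{itemize}
\item[(i)] \textup{(Olson \cite{Ol})} If $a$ and $b$ are powers of $2$, then $\dd(C_a\times C_b)=a+b-2$.
\item[(ii)] \textup{(Savchev and Chen \cite{SC})} If $S$ is product-one free over $C_N$ and $|S|>N/2$, then the products of its nontrivial subsequences form a set $\{g,g^2,\ldots,g^{\sigma}\}$, where $g$ generates $C_N$ and $|S|\leq\sigma<N$.
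\item[(iii)] \textup{(Hamidoune, Llad\'o and Serra \cite{HLS})} If $n\geq5$, the subset sums of a set of more than $1+2\sqrt{n-4}$ units of $\Z/n\Z$ cover $\Z/n\Z$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem-boundary}
Let $B$ be a conjugation invariant subset of a group $H$ with $\lambda_B(c)\geq1$ for all $c\neq1$. Suppose $E=\{c\in H:\lambda_B(c)=1\}$ is nonempty, and let $L=\la E\ra$. Then $L\unlhd H$, exactly one coset of $L$ is partial, and either $E=\{c,c^{-1}\}$ for some $c$, or $|B|\equiv\pm1\pmod{|L|}$.
\end{lemma}

\begin{proof}
The set $E$ is closed under conjugation and inversion, so $L\unlhd H$. If $E=\{c,c^{-1}\}$, then every partial coset contributes to $\lambda_B(c)=1$, and we are done. So assume otherwise.

The element $\beta=\sum_{b\in B}b$ is central in the group ring $\Z[H]$. For $c\in E$ we have $\beta(1-c)=x_c-y_c$ with $x_c\in B$ and $y_c\notin B$. Let $c,e\in E$ with $e\neq c^{\pm1}$. Expanding $(1-e)\beta(1-c)$ in two ways gives
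$$x_c+ey_c+y_e+x_ec=y_c+ex_c+x_e+y_ec.$$
Hence $x_c\in\{x_e,y_ec\}$ and $y_c\in\{y_e,x_ec\}$. The cases $(x_c,y_c)=(x_e,y_e)$ and $(x_c,y_c)=(y_ec,x_ec)$ would give $Be=Bc$ and $Be=Bc^{-1}$, respectively, contrary to hypothesis. So either $x_c=x_e$ and $y_c=x_cc$, or $y_c=y_e$ and $x_c=y_cc$. By the symmetry between $c$ and $e$, one of the following holds, with stabilizers taken under right multiplication:
\begin{itemize}
\item[(a)] $x_c=x_e$, and both $c$ and $e$ stabilize $B\setminus\{x_c\}$;
\item[(b)] $y_c=y_e$, and both $c$ and $e$ stabilize $B\cup\{y_c\}$.
\end{itemize}
Replacing $B$ by its complement interchanges (a) and (b). We may therefore assume that (a) holds for some $c$ and $e$. Let $x=x_c$ and let $K$ be the stabilizer of $B\setminus\{x\}$, so $|K|\geq3$. Every $k\in K\setminus\{1\}$ lies in $E$, with $x_k=x$ and $y_k=xk$. An element $f\in E\setminus K$ would satisfy (b) together with each such $k$, giving $y_f=xk$ for two different $k$. Hence $L=K$, and $B\setminus\{x\}$ is $L$-periodic.
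\end{proof}

\section{Removing Terms from an Atom}\label{sec-states}

This section puts the method of \cite[Section 3]{Gr} in a form suited to induction. A \emph{state} $(S,B)$ consists of a sequence $S$ over $G$ and a set $B\subseteq G$ such that $\pi(S)\not\subseteq B$, while
\begin{equation}\label{state}
\pi(S\bdot V^{[-1]})\subseteq B\quad\text{for every nontrivial product-one } V\mid S.
\end{equation}
The basic example comes from an atom $U=T\bdot S$ with $T$ nontrivial and $1\in\pi(T)\pi(S)$. Then $(S,B_T)$ is a state, where
$$B_T=\pi(T)^{-1}G'\setminus\pi(T)^{-1}.$$
Indeed, if $\pi(S\bdot V^{[-1]})$ met $\pi(T)^{-1}$, then $U\bdot V^{[-1]}$ would be product-one.

Given a state, we write $H=\la S\ra$ and define its \emph{defect} to be
$$\delta=|S|-\dd(H)-|B|.$$
An ordering of $S$ is \emph{admissible} if its product is not in $B$. A \emph{link} is a non-commuting pair whose terms are consecutive in some admissible ordering. The state is \emph{normal} if $H$ normalizes $B$, and \emph{reduced} if $B\subseteq\pi(S)H'$. Any state can be reduced by intersecting $B$ with $\pi(S)H'$. This preserves the links and does not decrease the defect.

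For $Y\mid S$, put
$$B/Y=\{w\in G:\ \pi(w\bdot Y)\subseteq B\}.$$
We call $Y$ \emph{removable} if $\pi(S\bdot Y^{[-1]})\not\subseteq B/Y$. Every initial or final segment of an admissible ordering is removable. When $Y$ is understood, we write $S_1=S\bdot Y^{[-1]}$ and $H_1=\la S_1\ra$.

\begin{lemma}\label{lem-remove}
Let $(S,B)$ be a state of defect $\delta$, and let $Y\mid S$.
\begin{itemize}
\item[(i)] If $|Y|<|S|-\dd(H)$, then $B/Y\neq\emptyset$.
\item[(ii)] If $Y$ is removable, then $(S_1,B/Y)$ is a state, its links are links of $(S,B)$, and its defect is
\begin{equation}\label{defect}
\delta+\big(|B|-|B/Y|-|Y|\big)+\big(\dd(H)-\dd(H_1)\big).
\end{equation}
\item[(iii)] For a term $s$, we have $B/s=(B\cap B^s)s^{-1}$. In an admissible ordering, the first and the last of the terms not normalizing $B$ are removable.
\item[(iv)] If the state is normal, then every term and every link is removable, and
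$$B/(g\bdot h)=(B\cap B[g,h]^{-1})(hg)^{-1}$$
for every pair $g\bdot h\mid S$. If moreover $S$ is not product-one free, then some link $g\bdot h$ has $\lambda_B([g,h])\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $V\mid S_1$ is nontrivial and product-one, then \eqref{state} gives $\pi(S_1\bdot V^{[-1]})\subseteq B/Y$. An ordering of $S_1$ with product outside $B/Y$ is a segment of an admissible ordering of $S$. These two remarks prove (i) and (ii).

Moving a term from one end of an ordering to the other conjugates the product by that term or its inverse. If the term normalizes $B$, membership of the product in $B$ is unaffected. This gives (iii) and the first sentence of (iv).

Finally, if $S$ is not product-one free, then $\pi(S)$ meets $B$ by \eqref{state}. So some admissible ordering becomes inadmissible when two consecutive terms $g,h$ are swapped. The swap multiplies the product on the right by an $H$-conjugate of $[g,h]^{\pm1}$, whence $\lambda_B([g,h])\geq1$.
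\end{proof}

The \emph{removal procedure} consists in repeating the following step until the sequence is product-one free. If the current state is not normal, remove a term not normalizing its set, as in (iii). If it is normal, remove a link as in the last sentence of (iv). Every step makes the set smaller.

\begin{lemma}\label{lem-procedure}
Let $(S,B)$ be a state of defect $\delta$.
\begin{itemize}
\item[(i)] We have $\delta\leq|B|$, and $S$ contains at least $\delta$ disjoint links.
\item[(ii)] If $B$ is $K$-periodic for a nontrivial subgroup $K$ normalized by $H$, then $\delta\leq0$. In particular, if the state is normal and $\delta\geq1$, then $\lambda_B(c)\geq1$ for all $c\in H\setminus\{1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose the procedure removes $a$ single terms and $b$ links. Then $|S|\leq\dd(H)+a+2b$ and $a+b\leq|B|$, so $\delta\leq b\leq|B|$. In (ii), all the sets that occur are $K$-periodic, so $a+b\leq|B|/2$ and $\delta\leq0$. For the last assertion, take $K=\{c\in H:Bc=B\}$.
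\end{proof}

Applied to $(S,B_T)$ with $|T|=1$, part (i) recovers \eqref{old}. We next treat groups of class at most two. The argument is in the spirit of \cite[Lemmas 3.2 and 3.3]{Gr}.

\begin{lemma}\label{lem-class2}
Let $(S,B)$ be a reduced state with $H'\leq\ZZ(H)$. Then $\delta\leq1$, and $\delta\leq0$ if the state is not normal.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Below, $\delta_1$ denotes the defect after a removal. By induction, applied after reducing, $\delta_1\leq1$.

If the state is not normal, remove a term $s$ with $B^s\neq B$. If $H_1\neq H$, then $\delta\leq\delta_1-1\leq0$ by \eqref{drop} and \eqref{defect}. Suppose $H_1=H$. The central element $c=[b,s]$ does not depend on $b\in B$, and $c\neq1$. Since $(B/s)^s=(B/s)c$, either the new state is not normal or $B/s$ is $\la c\ra$-periodic. In both cases $\delta\leq\delta_1\leq0$.

If the state is normal and $\delta\geq1$, take a link $g\bdot h$ with $B[g,h]\neq B$, and remove $h$ alone. Then $B/h=Bh^{-1}$ is not normalized by $g$. If $H_1=H$, then $\delta=\delta_1+1\leq1$ by induction. Otherwise $\delta\leq\delta_1\leq1$.
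\end{proof}

\section{States of Positive Defect}\label{sec-defect}

An \emph{efficient step} is a removable $Y\mid S$ with $|B/Y|\leq|B|-|Y|$, where $Y$ is a single term if the state is not normal, and a link if it is normal. Such a step does not decrease the defect. A non-normal state always has an efficient step. In a normal state, a link $g\bdot h$ is efficient precisely when $\lambda_B([g,h])\geq2$. An efficient step is \emph{safe} if $H_1'=H'$ and, in addition, $H_1$ is not of dihedral type unless $H$ is. This section is devoted to the following result.

\begin{proposition}\label{prop-defect}
Let $(S,B)$ be a reduced state of defect $\delta\geq1$.
\begin{itemize}
\item[(i)] The commutators of the links generate $H'$ as a normal subgroup of $H$.
\item[(ii)] If $\delta\geq2$, then $H$ is of dihedral type, and $S$ contains $\delta$ disjoint links, each with commutator generating $H'$.
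\item[(iii)] If there is no safe step, then the state is normal, and either $|B|\in\{1,|H'|-1\}$, or $H'=\la c\ra$ with $c^H\subseteq\{c,c^{-1}\}$.
\end{itemize}
\end{proposition}

The main difficulty is that a step may shrink the commutator subgroup. We control this with two lemmas.

\begin{lemma}\label{lem-triple}
Let $g,h,t\in G$, and suppose that $[g,h]$ generates the commutator subgroup $L$ of $K=\la g,h\ra$. If $t$ does not normalize $L$, then $|\pi(g\bdot h\bdot t)|\geq4$.
\end{lemma}

\begin{proof}
Note that $L\neq\{1\}$, and that $t$ normalizes neither $K$ nor $P=\{gh,hg\}$. Suppose $|\pi(g\bdot h\bdot t)|\leq3$. Then the distinct two-element sets $Pt$ and $tP$ intersect, and their union is $\pi(g\bdot h\bdot t)$. So $p^t=p'$ for some $p,p'\in P$. If $gth\in tP$, then $g^t\in K$, whence $K^t=\la p,g\ra^t\leq K$. If $gth\in Pt$, then $h^{t^{-1}}\in K$, whence $K^{t^{-1}}=\la p',h\ra^{t^{-1}}\leq K$. Both conclusions are impossible.
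\end{proof}

\begin{lemma}\label{lem-cosets}
Let $(S,B)$ be a state, and let $Y$ be removable with $L=H_1'\neq H'$. Let $(S_1,Q)$ be the reduction of $(S_1,B/Y)$. Suppose that it has defect $k\geq2$, and that $S_1$ contains disjoint pairs $W_1,\ldots,W_k$, each with commutator generating $L$.
\begin{itemize}
\item[(i)] If $L\unlhd H$, then two cosets of $L$ each contain at least $k$ elements of $B$.
\item[(ii)] If $|Y|=1$, then $|B|\geq|Q|+k$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=|L|$ and $q=|Q|$. Then $|S_1|=\dd(H_1)+q+k$, and $k\leq q\leq m-1$ by Lemma \ref{lem-procedure} and $\pi(S_1)\not\subseteq Q$. Suppose $X\mid S_1$ is disjoint from $r$ of the given pairs, say $W_1,\ldots,W_r$, and $|X|+2r<q+k$. Then some nontrivial product-one subsequence of $S_1$ avoids all these terms, so \eqref{state} gives
$$\pi(Y\bdot X)\pi(W_1)\cdots\pi(W_r)w\subseteq B\quad\text{for some } w\in H_1.$$
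Since $H_1$ normalizes $L$, we obtain the following.
\begin{itemize}
\item[($\ast$)] If $\pi(Y\bdot X)$ meets $p$ left cosets of $L$, in $a_1,\ldots,a_p\geq1$ elements, then $B$ meets $p$ left cosets of $L$ in at least $\min\{m,a_i+r\}$ elements, respectively.
\end{itemize}

(i) Some pair of $S$ has commutator outside $L$, and at most one of its terms belongs to $S_1$. So we may apply ($\ast$) with $|X|\leq1$, $r=k-1$ and $p\geq2$.

(ii) Write $Y=t$. As $tQ\subseteq B$ lies in one left coset, it suffices to find two left cosets each containing $k$ elements of $B$. By (i), we may assume that $t$ does not normalize $L$. Take $X=W_k=g\bdot h$. Then $ght$ and $hgt$ lie in different left cosets, so $p\geq2$. If $q>k$, then ($\ast$) with $r=k-1$ gives the two cosets.

If $q=k$, we use $r=k-2$ and count directly. By Lemma \ref{lem-triple}, $\sum a_i\geq4$. If some $a_i+r\geq m$, then $|B|\geq m+k-1\geq2k$. Otherwise $|B|\geq4+2(k-2)=2k$.
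\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-defect}]
We use induction on $|S|$, treating non-normal states first for each length. A safe step leads to a reduced state of defect at least $\delta$, from which (i) and (ii) are inherited. So we are done whenever a safe step exists.

Suppose $Y$ is efficient but not safe, so that $H_1\neq H$. Let $(S_1,Q)$ be the reduction of $(S_1,B/Y)$, let $k$ be its defect, and put $L=H_1'$. By \eqref{drop} and \eqref{defect},
\begin{equation}\label{unsafe}
k\geq2\quad\text{and}\quad|B|\leq|Q|+k+|Y|-2.
\end{equation}
By induction, $H_1$ is of dihedral type, and $S_1$ contains disjoint links $W_1,\ldots,W_k$ whose commutators $c_1,\ldots,c_k$ each generate $L$. We use this notation in Cases 1 and 2.

\subsection*{Case 1:} The state is not normal.

By \eqref{unsafe} and Lemma \ref{lem-cosets}(ii), every efficient step preserves the commutator subgroup. Suppose the efficient step $t$ is not safe. Then $L=H'$, and $t$ acts on $L$ neither trivially nor by inversion. All other terms of $S$ act in one of these two ways. Hence the elements of $B$ all induce the same nontrivial automorphism of $L$. Thus $e=[b,c_1]\neq1$ does not depend on $b\in B$, and $B^{c_1}=Be$. As $\la e\ra\unlhd H$, Lemma \ref{lem-procedure}(ii) gives $Be\neq B$. So some term of $S_1$ does not normalize $B$.

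By Lemma \ref{lem-remove}(iii), there is now an efficient step other than $t$. It preserves $H'$ and leaves $t$ in the sequence, so it is safe.

\subsection*{Case 2:} The state is normal and has an efficient link.

Note that $|B|\geq2$. First suppose that every efficient link shrinks the commutator subgroup, and choose one, $Y$, with $m=|L|$ maximal. By \eqref{unsafe},
$$|B|\leq|Q|+k\leq2m-2.$$
Assume $\lambda_B(c_i)=1$ for some $i$, and let $E$ be as in Lemma \ref{lem-boundary}. Then $L\leq\la E\ra$, and either $E=\{c_i^{\pm1}\}$ or $|\la E\ra|\leq|B|+1<2m$. In both cases $L=\la E\ra$. So $L$ is normal and has only one partial coset. Lemma \ref{lem-cosets}(i) now gives $|B|\geq m+k>|Q|+k$, a contradiction.

Hence $W_1$ and $W_2$ are efficient. By the choice of $Y$, the three sequences obtained from $S$ by deleting $Y$, $W_1$ or $W_2$ all generate groups with commutator subgroup $L$. Any two terms of $S$ lie together in one of them. So $L\unlhd H$ and $H/L$ is abelian, contrary to $L\neq H'$.

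Thus some efficient link $Y$ has $L=H'$. Suppose it is not safe. Then a term of $Y$ acts on $L$ neither trivially nor by inversion. If $\lambda_B(c_1)=1$, then $E\supseteq c_1^H$ is not of the form $\{c^{\pm1}\}$, so Lemma \ref{lem-boundary} gives $|B|\in\{1,|H'|-1\}$. But then $\lambda_B\leq1$ on $H'$, and no link is efficient. So $W_1$ is efficient. Its removal leaves $Y$ and $W_2$ in the sequence, so it is safe.

\subsection*{Case 3:} The state is normal and has no efficient link.

If $|B|=1$, then every non-commuting pair is a link and $\delta\leq1$, so all three assertions hold. Assume $|B|\geq2$. Now let $E$ and $L=\la E\ra$ be as in Lemma \ref{lem-boundary}. Links exist, their commutators lie in $E$, and $E\subseteq B^{-1}B\subseteq H'$. Write $B=F\cup P$, where $F$ is the union of the full $L$-cosets and $P$ lies in the partial one. Put $m=|L|$ and $q=|P|\leq m-1$.

We claim that $F=\emptyset$. Suppose not, so that $|B|\geq m+q\geq2q+1$, and run the removal procedure. As long as each single term removed normalizes the current translate of $F$, the current set has the form $F_*\cup P_*$. Here $F_*$ is a translate of $F$, the set $P_*$ lies in one further coset, and at most $2(q-q_*)$ terms have been removed, where $q_*=|P_*|$. This follows from the formulas in Lemma \ref{lem-remove}, because all links have commutator in $L$. If the procedure ends in this way, then $|S|\leq\dd(H)+2q$, contrary to $\delta\geq1$.

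So at some point we remove a term $s$ with $F_*^s\neq F_*$. Stop after the first such step, and call the resulting state $(S',B')$. This step loses at least $m-q_*$ elements of the set. In total we have removed at most
$$2(q-q_*)+1\leq(q-q_*)+(m-q_*)\leq|B|-|B'|$$
terms, so $(S',B')$ has positive defect. By (i) for its reduction, $\la S'\ra'\leq L$. Each $L$-coset not contained in $B'$ has at most $q_*$ elements of $B'$, and this applies to the coset containing $\pi(S')$. Lemma \ref{lem-procedure}(i), applied to the reduction, gives $|S'|\leq\dd(H)+2q_*$. Hence $|S|\leq\dd(H)+2q+1$, again contrary to $\delta\geq1$. The claim follows.

So $B$ lies in one coset of $L$. A pair with commutator outside $L$ would then be a link, since one of two orderings ending in $g,h$ and in $h,g$ would be admissible. Hence $L=H'$. By Lemma \ref{lem-boundary}, either $E=\{c^{\pm1}\}$ or $|B|=|H'|-1$. This proves (iii).

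If $E=\{c^{\pm1}\}$, then the commutator of every link generates $H'$, and there are $\delta$ disjoint links. If $\delta\geq2$, then $c$ is not central by Lemma \ref{lem-class2}, so $H$ is of dihedral type. Thus (i) and (ii) hold.

If $|B|=|H'|-1$, then $B=zH'\setminus\{z\}$ with $z\in\ZZ(H)$, and the definition of a state says that $U=S\bdot z^{-1}$ is an atom. Let $g$ be a non-central term of $S$. Then $(U\bdot g^{[-1]},\,g^{-1}H'\setminus\{g^{-1}\})$ is a non-normal reduced state with the same length, group and defect as $(S,B)$. Its links are links of $(S,B)$, because deleting the central term $z^{-1}$ from a product-one ordering of $U$ leaves an admissible ordering of $S$. So (i) and (ii) follow from Case 1.
\end{proof}

\section{The Upper Bound $\dd(G)+|G'|$}\label{sec-main}

We can now state and prove the main result.

\begin{theorem}\label{thm-main}
Let $G$ be a finite group and let $U$ be an atom over $G$. If $H=\la U\ra$ is not of dihedral type, then $|U|\leq\dd(H)+|H'|$. Consequently,
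$$\DD(G)\leq\dd(G)+|G'|$$
unless $G$ has a subgroup $H$ of dihedral type with $H'=G'$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since \eqref{old} gives $|U|\leq\dd(H)+2|H'|-1<\dd(G)+|G'|$ when $H'\neq G'$. For the first, we may assume that $G=\la U\ra$ is non-abelian. Put $d=\dd(G)$ and $n=|G'|$, and suppose that $|U|\geq d+n+1$.

By Proposition \ref{prop-defect}(ii), a state whose sequence generates $G$ has defect at most $1$. Call such a state \emph{critical} if it is reduced and has defect $1$. For a non-central term $t$ of $U$, the state $(U\bdot t^{[-1]},B_t)$ is not normal, and it has defect $|U|-d-n$. So it is critical, $|U|=d+n+1$, and $G'\not\leq\ZZ(G)$ by Lemma \ref{lem-class2}. As $G$ is not of dihedral type,
\begin{equation}\label{star}
\text{there is no $c$ with $G'=\la c\ra$ and $c^G\subseteq\{c,c^{-1}\}$.}
\end{equation}
In particular, $n\geq4$.

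\subsection*{Step 1:} Cores.

A safe step from a critical state leads to a state of defect at most $1$, by Proposition \ref{prop-defect}(ii). By \eqref{drop} and \eqref{defect}, the new state is critical and $|B/Y|=|B|-|Y|$. Start from a critical state that is non-normal or has $|B|<n-1$, and take safe steps for as long as possible. By Proposition \ref{prop-defect}(iii) and \eqref{star}, we end at a critical state $(R,\{z\})$ with $z\in\ZZ(G)$. We call $R$ a \emph{core} of the initial state.

Let $Y$ be a non-commuting pair of $R$. Then $Y$ is a link of $(R,\{z\})$, and $\{z\}/Y=\emptyset$. So $R\bdot Y^{[-1]}$ is product-one free of length $d$. Using \eqref{drop}, we conclude that
\begin{equation}\label{core}
\text{$Y$ is a link of the initial state, and }\la R\bdot Y^{[-1]}\ra=G.
\end{equation}
In particular, $R$ still generates $G$ after a non-central term is deleted.

\subsection*{Step 2:} A core $R$ of $(U\bdot t^{[-1]},B_t)$ has a non-commuting pair $g\bdot h$ such that $\{gh,hg\}$ is not conjugation invariant.

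Suppose not. Let $C$ be the set of nontrivial commutators of pairs of $R$. Then $c^G\subseteq\{c^{\pm1}\}$ for all $c\in C$, and $\la C\ra=G'$. Let $(S,B)$ be the state preceding the core. Either $|B|=2$, or $|B|=3$ and the state is normal. By Lemma \ref{lem-remove}(i), $C\subseteq B^{-1}B$.

Let $c\in C$. By \eqref{star}, $C\not\subseteq\la c\ra$, so $B$ does not lie in one coset of $\la c\ra$. Hence $|B|=3$, exactly two elements of $B$ are congruent modulo the normal subgroup $\la c\ra$, and the third is central. Repeating this with an element of $C\setminus\la c\ra$ gives a second central element of $B$. Then all of $B$ is central, and so is $G'$, a contradiction.

\subsection*{Step 3:} Call a nontrivial $T\mid U$ \emph{tight} if $1\in\pi(T)\pi(U\bdot T^{[-1]})$ and the state $(U\bdot T^{[-1]},B_T)$ is critical. This forces $|\pi(T)|=|T|$. There is a chain $T_1\mid T_2\mid\cdots\mid T_{n-1}$ of tight sequences with $|T_i|=i$.

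Take $T_1=g$ and $T_2=g\bdot h$ from Step 2. They are tight by \eqref{core}, since a product-one ordering may be rotated. Suppose $T=T_i$ has been found, with $2\leq i\leq n-2$, and let $(S,B)$ be its state. It suffices to find a removable term $s'$ with
$$\la S\bdot {s'}^{[-1]}\ra=G\quad\text{and}\quad|\pi(T\bdot s')|>i.$$
Indeed, $B_{T\bdot s'}\subseteq B/s'$, so $T\bdot s'$ then gives a state of positive defect, which must be critical. If $(S,B)$ is not normal, a safe step provides $s'$. So assume that it is normal. Then $i\geq3$ by Step 2, and $A=\pi(T)$ is conjugation invariant. Note that $\lambda_A=\lambda_B$ on $G'$.

Write $T=T_{i-1}\bdot s$ and $A\setminus\pi(T_{i-1})s=\{x\}$. Clearly $s$ is not central. Neither is $x$, for otherwise an ordering of $T$ with product $x$ could be rotated to end in $s$. Choose a term $s'$ of $S$ not commuting with $s$. It is removable, and $S\bdot{s'}^{[-1]}$ generates $G$ by Step 1. So we may suppose that $\pi(T\bdot s')=As'$. Then
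$$(A\setminus\{x\})c\subseteq A,\quad\text{where } c=s^{-1}s's{s'}^{-1}\neq1.$$
By Lemma \ref{lem-procedure}(ii), $\lambda_A(c)=1$ and $xc\notin A$. Apply Lemma \ref{lem-boundary} to $A$, obtaining $L\leq G'$. By \eqref{star} and $3\leq|A|\leq n-2$, we have $L\neq G'$. The unique partial coset for $A$ is $xL$, so $x^G\subseteq A\cap xL$, and $|L|\geq3$. There is also exactly one partial coset for $B$.

Let $Y$ be a non-commuting pair in a core of $(S,B)$, with commutator $e$. By \eqref{core}, removing $Y$ gives a state that generates $G$ and has defect $\lambda_B(e)-1$. Hence $\lambda_B(e)\leq2$. It follows that no orbit of $\la e\ra$ on the cosets of $L$ contains both a full and an empty coset for $B$, as such an orbit would contribute at least $|L|$ to $\lambda_B(e)$.

Suppose $BLe\neq BL$. Then one orbit consists of the partial coset and at least one empty coset, and every other orbit is entirely full or entirely empty. So $B/Y$ is $L$-periodic. Moreover $e\notin L$, so $\lambda_B(e)=2$. This contradicts Lemma \ref{lem-procedure}(ii).

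Thus every such $e$ stabilizes the conjugation invariant set $BL$, and hence so does $G'$. Therefore $A$ contains no coset of $L$, and $A\subseteq xL$. Choosing $Y$ with $e\notin L$, we get $i=|A|=\lambda_A(e)\leq2$. This contradiction completes Step 3.

\subsection*{Step 4:} The contradiction.

For $1\leq j\leq n-1$, let $(R_j,B_j)$ be the state of $T_{n-j}$. Then $|B_j|=j$, $|R_j|=d+j+1$ and $R_1\mid R_2\mid\cdots$. Moreover, $B_1=\{z\}$ with $z$ central, and $R_1$ is its own core. By Lemma \ref{lem-remove}(i),
\begin{equation}\label{fit}
B_j/Y\neq\emptyset,\ \text{ and so }\ |\pi(Y)|\leq j,\quad\text{whenever $Y\mid R_j$ and $|Y|\leq j$.}
\end{equation}
Also,
\begin{equation}\label{notfull}
|\pi(Y)|<n\quad\text{whenever $Y\mid U$ and $|Y|\leq n$.}
\end{equation}
Otherwise a nontrivial product-one $V\mid U\bdot Y^{[-1]}$ would have $\pi(U\bdot V^{[-1]})=G'$. Finally,
\begin{equation}\label{central}
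\text{if $Y\mid R_j$, $|Y|<j$, $\la R_j\bdot Y^{[-1]}\ra=G$ and $B_j/Y=\{w\}$, then $w\in\ZZ(G)$.}
\end{equation}
Indeed, for each further term $s$, \eqref{fit} gives $w'\in B_j/(Y\bdot s)$, and then $w's=w=sw'$.

Write $R_2=R_1\bdot u_0$. The term $u_0$ is not central, since it enlarges $\pi(T_{n-2})$. We have $B_2=\{u,v\}$ with $u=zu_0$. Put $c=u^{-1}v$. By \eqref{fit}, all non-commuting pairs of $R_2$ have commutator $c^{\pm1}$. So $G'$ is the normal closure of $c$, and $\{c^{\pm1}\}$ is not conjugation invariant by \eqref{star}.

We claim that a term $y$ of $R_1$ that does not normalize $\{u,v\}$ lies in $u\ZZ(G)$. We have $|B_2/y|=1$, so $y\in u\ZZ(G)\cup v\ZZ(G)$ by \eqref{central}. Suppose $y\in v\ZZ(G)$, so that $uv\neq vu$. Applying \eqref{fit} to $u_0\bdot y$ gives $w$ with $\pi(w\bdot u\bdot v)\subseteq\{u,v\}$. From $uwv\in\{u,v\}$ we get $w\in\{u^{-1},v^{-1}\}$. Then $v^u$ or $u^v$ lies in $\{u,v\}$, which forces $uv=vu$. This proves the claim.

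Put $c_i=c^{u^i}$. The claim shows that $c_1\neq c^{\pm1}$. It also shows that $G'=\la c_i:i\in\Z\ra$, because this group is the normal closure of $c$ in $\la u,v\ra$ and is therefore normalized by every term of $R_1$. Furthermore, any subsequence of $R_1$ that generates $G$ has a term in $u\ZZ(G)$, and a term that interchanges $u$ and $v$ by conjugation. These do not commute, so by \eqref{core}, $R_1$ has two terms of each kind. Thus $R_2$ has three terms in $u\ZZ(G)$ and two interchanging terms $y,y'$. Central factors only translate the sets below by central elements, so we write $u$ for each of the three terms.

We have $u^ayu^by'u^{a'}=u^av^bu^{a'}yy'$ and $v=uc$. Hence $\pi(u\bdot u\bdot y\bdot y')$ contains a two-sided translate of $\{1,c_0,c_1,c_1c_0\}$. These four elements are distinct, so $n\geq5$ by \eqref{notfull}. Likewise, $\pi(u\bdot u\bdot u\bdot y\bdot y')$ contains a two-sided translate of
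$$X=\{1,\ c_0,\ c_1,\ c_2,\ c_1c_0,\ c_2c_1,\ c_2c_1c_0\}.$$
By \eqref{fit} and \eqref{notfull},
\begin{equation}\label{Xsmall}
|X|\leq\min\{5,n-1\}.
\end{equation}

Suppose $c^2=1$. If $c_2\notin\la c_0,c_1\ra$, then $|X|=7$. So $c_2\in\la c_0,c_1\ra$, and $G'=\la c_0,c_1\ra$ is dihedral of order $n\geq5$. Its cyclic subgroup of index $2$ is characteristic, hence normal in $G$, and hence centralized by $G'$. This is absurd. So $c^2\neq1$.

By \eqref{fit}, there is a $w$ with $\pi(w\bdot u\bdot u\bdot y)\subseteq B_3$. Hence
$$B_3=w\{yuu,\ uyu,\ uuy\}=wyu^2\{1,\ c_1,\ c_1c\}.$$
Suppose $|B_3/(u\bdot y)|\geq2$. Since $[u,y]=c$, we get $|B_3\cap B_3c|\geq2$, which forces $c_1=c^{-2}$. Then $G'=\la c\ra$ and $X=\{c^i:-2\leq i\leq4\}$, contrary to \eqref{Xsmall}.

So $B_3/(u\bdot y)=\{wu\}$, and $wu$ is central by \eqref{central}. Thus $\pi(u^{-1}\bdot u\bdot u\bdot y)$ has at most three elements. It contains $(yu)^{u^i}$ for $-2\leq i\leq1$. So $y$ commutes with $u^j$, that is, $u^j=v^j$, for some $j\in\{1,2,3\}$. As $c\neq1$ and $c_1c_0\neq1$, we have $j=3$. Then $c_3=c_0$ and $c_2c_1c_0=1$, so
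$$X=\{1,\ c_0^{\pm1},\ c_1,\ c_2^{\pm1}\}.$$
The sets $\{c_i^{\pm1}\}$, for $i=0,1,2$, are permuted cyclically by $u$, and so are distinct. Hence $|X|=6$, contrary to \eqref{Xsmall}.
\end{proof}

\begin{corollary}\label{cor-main}
We have $\DD(G)\leq\dd(G)+|G'|$ in each of the following cases:
\textup{(i)} $G'$ is not cyclic;
\textup{(ii)} $|G|$ is odd;
\textup{(iii)} $G'\leq\ZZ(G)$;
\textup{(iv)} the centralizer $\mathsf C_G(G')$ is cyclic;
\textup{(v)} $\ZZ(G)$ is trivial.
\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{thm-main}, an atom $U$ with $|U|>\dd(G)+|G'|$ generates a subgroup $H$ of dihedral type with $H'=G'$. This is impossible in cases (i)--(iii). In case (iv), $\mathsf C_H(G')$ is a cyclic subgroup of index $2$ in $H$, so $|U|\leq\dd(H)+|H'|$ by \cite[Theorem 1.1]{GG}.

In case (v), we may assume that $G'$ is cyclic. If $G$ acted trivially on a quotient of $G'$ of prime order $p$, then the subgroup of order $p$ in $G'$ would be central. So $[G',G]=G'$. When the last term of the lower central series of a finite group is abelian, it has a complement \cite[9.2.7]{Ro}. So $G'$ has a complement $K$, which is abelian. Then $\mathsf C_K(G')\leq\ZZ(G)$ is trivial, so $\mathsf C_G(G')=G'$ and (iv) applies.
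\end{proof}

\section{Groups of Dihedral Type}\label{sec-example}

We finish by showing that groups of dihedral type can exceed the bound \eqref{new} by an amount proportional to $|G'|$.

\begin{theorem}\label{thm-example}
For every power of two $n\geq8$, there is a group $G$ of dihedral type, with $|G|=16n^2$ and $|G'|=n$, such that
$$\DD(G)\geq\dd(G)+\tfrac32n-6\sqrt n-7.$$
\end{theorem}

Put $M=16n$. In the group generated by $\alpha$, $\tau$ and a central element $\xi$, subject to
$$\alpha^{2n}=\tau^2=1,\qquad\alpha^\tau=\alpha^{-1},\qquad\xi^{M/2}=\alpha^n,$$
let $G$ be the index $2$ subgroup consisting of all $\xi^a\alpha^\ell\tau^\epsilon$ with $a+\ell+\epsilon$ even. It has order $Mn$ and is of dihedral type, with $G'=\la\alpha^2\ra$. We write its elements with $0\leq a<M$, $0\leq\ell<n$ and $\epsilon\in\{0,1\}$. An element is a \emph{reflection} if $\epsilon=1$. Otherwise it is an \emph{odd} or \emph{even rotation}, according to the parity of $\ell$.

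Assign signs $\eta=\pm1$ to the terms of a sequence $V$ so that the signs of the reflections sum to zero. We call $\xi^{\sum a}\alpha^{\sum\eta\ell}$ a \emph{signed product} of $V$. If $V$ has a positive even number of reflections, then its signed products are exactly the elements of $\pi(V)$, the sign of a term recording the parity of the number of reflections before it. The theorem follows from the next two lemmas.

\begin{lemma}
$\DD(G)\geq M+2n-2$.
\end{lemma}

\begin{proof}
Let $U$ consist of $M+n-2$ copies of $\xi\tau$, of $n-1$ copies of $\alpha\tau$, and of the term $w=\xi^{M/2+2-n}\alpha\tau$. Consider a subsequence of even length, with $i$ copies of $\xi\tau$ and $j$ other terms, and with total $\xi$-exponent $A$. Its products are the elements $\xi^A\alpha^e$ with $e\equiv j\pmod2$ and $|e|\leq\min\{i,j\}$. For $U$ itself, $A\equiv M/2\pmod M$ and we may take $e=n$. So $U$ is product-one.

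Suppose $U=V\bdot W$ with both factors product-one and $w\mid W$. For $V$ we have $j<n$, so $e=0$ and $i=A\in\{0,M\}$. Then $W$ has $A\equiv M/2\pmod M$, so it needs at least $n$ terms of each of the two kinds. This forces $V$ to be trivial. Hence $U$ is an atom.
\end{proof}

The upper bound for $\dd(G)$ uses the Chevalley--Warning argument with prime power moduli; compare \cite{Wi}.

\begin{lemma}
$\dd(G)\leq M+\frac12n+6\sqrt n+5$.
\end{lemma}

\begin{proof}
Let $S$ be product-one free with $|S|\geq M+n/2$. The rotations form a subgroup isomorphic to $C_M\times C_{n/2}$, so $S$ has at least two reflections by Theorem \ref{thm-quoted}(i). We also use the subgroups
$$K=\la\xi^2,\alpha^2\ra\cong C_{M/2}\times C_{n/2}\quad\text{and}\quad K_1=\la\xi^4,\alpha^2\ra\cong C_{M/4}\times C_{n/2}.$$
Here $K$ consists of the even rotations, and $G/K\cong C_2^2$. The group $K/G'$ is cyclic of order $M/4$, generated by the image of any element of $K\setminus K_1$.

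\subsection*{Step 1:} $S$ has fewer than $n$ odd rotations, and at most $2\sqrt n+2$ values of $\ell$ occur among them.

Otherwise, take two reflections together with either $n$ odd rotations, or one odd rotation for each value of $\ell$ that occurs. Discard one rotation if necessary to make $\sum\ell$ even, and call the result $Y$. The subset sums of the exponents $\ell$ of its rotations cover $\Z/n\Z$; in the second case this is Theorem \ref{thm-quoted}(iii). So $\pi(Y)$ is a whole coset of $G'$ in $K$, and $|Y|\leq n+2$.

Pairing terms in the same coset of $K$, we find at least $M/2-n$ disjoint pairs in $S\bdot Y^{[-1]}$ with product in $K$. Say $u$ of them have product in $K_1$ and $v$ do not. Grouping the latter in twos gives $u+(v-1)/2\leq\dd(K_1)$, whence $v\geq M/2-3n\geq M/4$. The subproducts of these $v$ generators cover $K/G'$. So $Y$ extends to a subsequence whose set of products is $G'$, a contradiction.

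\subsection*{Step 2:} There is no $z\in\la\xi^2\ra\setminus\{1\}$ such that both $z$ and $z^{-1}$ are signed products of sequences of rotations from $S$.

If $S$ has $u$ even rotations, pairing the other terms gives $u+(|S|-u-3)/2\leq\dd(K)$, so $u<n/2$. By Step 1, $S$ has at least $M-n$ reflections. Pairing reflections with equal $\ell$ gives at least $M/2-n>M/4$ disjoint pairs. Their products form a product-one free sequence over $\la\xi^2\ra\cong C_{M/2}$. By Theorem \ref{thm-quoted}(ii), $z$ or $z^{-1}$ is a product of reflections from $S$. If the assertion failed, some subsequence containing a reflection would have signed product $1$, and so would be product-one.

\subsection*{Step 3:} Counting modulo $2$.

List the terms $\xi^{a_i}\alpha^{\ell_i}\tau^{\epsilon_i}$ of $S$ in the following order: reflections with $\ell$ even, reflections with $\ell$ odd, odd rotations sorted by $\ell$, and even rotations. Identify subsequences with vectors $x\in\{0,1\}^{|S|}$. Put $\eta_i=1$ for the even rotations and $\eta_i=\prod_{j<i}(1-2x_j)$ for all other terms, so that the signs of the latter alternate along $x$. Let $F=\sum_i\eta_i\lfloor\ell_i/2\rfloor x_i$, and consider the system
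\begin{equation}\label{system}
2\ \Big|\ \sum_i\epsilon_ix_i,\qquad\quad\frac n2\ \Big|\ F,\qquad\quad M\ \Big|\ \sum_ia_ix_i+\frac MnF.
\end{equation}
A solution has an even number of reflections and, as $\sum a_ix_i$ is even, an even number of terms with $\ell$ odd. Each of these two families is consecutive in our list, so its signs sum to zero. The corresponding signed product is therefore $\xi^{\sum a_ix_i}\alpha^{2F}=1$. Since $S$ is product-one free, a solution has no reflections, and a nonzero solution has an odd rotation.

Suppose a solution has four odd rotations with the same $\ell$. Take four consecutive ones, with $\xi$-exponents $b_1,\ldots,b_4$. For $i=1,2,3$, the $i$-th and $(i+1)$-st of them have signed product $\xi^{b_i+b_{i+1}}\in\la\xi^2\ra$, and the rest of the solution has the inverse signed product. By Step 2, $b_i+b_{i+1}\equiv0\pmod M$. Now the first and third, given opposite signs, have signed product $\xi^{2b_1}$, while the second and fourth give $\xi^{-2b_1}$. As $b_1$ is odd, this contradicts Step 2. So, by Step 1, every solution has at most $6\sqrt n+6$ odd rotations.

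Each polynomial in \eqref{system} has the form $\Phi=\sum_{J\neq\emptyset}\phi_Jx_J$, where $x_J=\prod_{j\in J}x_j$ and $2^{|J|-1}\mid\phi_J$. For a power of two $N$, we have $N\mid\Phi(x)$ exactly when the coefficient of $X^{N-1}$ in
$$(1+X)^{\Phi(x)-1}=(1+X)^{-1}\prod_J\Big(1+x_J\big((1+X)^{\phi_J}-1\big)\Big)\in\mathbb F_2[[X]]$$
equals $1$. Since $X^{|J|}$ divides $(1+X)^{\phi_J}-1$, this coefficient has degree at most $N-1$ in $x$. So the indicator function of the solutions of \eqref{system} is a polynomial $f$ over $\mathbb F_2$ of degree at most $1+(n/2-1)+(M-1)$.

Let $I$ be maximal among the sets of odd rotations that occur as the set of all odd rotations of an odd number of solutions. It exists because the empty set has this property. By maximality, $\sum_xf(x)x_I=1$ in $\mathbb F_2$. A polynomial of degree less than $|S|$ sums to zero over $\{0,1\}^{|S|}$. Hence
$$|S|\leq\deg f+|I|\leq M+\tfrac12n+6\sqrt n+5,$$
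as required.
\end{proof}

\end{document}
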